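\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbf{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\flag}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
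\DeclareMathOperator{\csf}{csf}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of the Abreu--Nigro formula]{A short proof of the Abreu--Nigro formula for the splitting of the cohomology of Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Projecting a regular semisimple Hessenberg variety to projective space splits its cohomology into pieces, whose Frobenius characters were computed by Abreu and Nigro. We give a short proof of their formula. Instead of studying the fibers of the projection, we compute in two ways the cohomology of the preimage of a coordinate subspace.

The proof uses neither the Brosnan--Chow theorem nor any result about chromatic symmetric functions, and it yields the former as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local $\mathbf h$-polynomial of a triangulation $\Gamma$ of the simplex with vertex set $[d]=\{1,\ldots,d\}$ is the alternating sum
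\[
\ell(\Gamma;q)=\sum_{F\subset[d]}(-1)^{d-|F|}\,\mathbf h(\Gamma_F;q)
\]
of the $\mathbf h$-polynomials of the triangulations induced on the faces. Stanley (\cite{Stanley92}) showed that its coefficients are non-negative in spite of the signs, and related them to the multiplicities in the decomposition theorem for maps of toric varieties.

For example, a segment divided in two has $\ell=(1+q)-1-1+1=q$, which accounts for the exceptional curve in the blowup of a point on a surface. If we blow up the three coordinate points of $\PP^2$, then $S_3$ permutes the three exceptional curves, and the cohomology has graded Frobenius character
\[
[3]_qh_3+h_1\cdot qh_2 .
\]
The first term comes from $\PP^2$ and the second from the points. Here and below $[j]_q=1+q+\cdots+q^{j-1}$, we write $h_j$ and $e_j$ for the complete homogeneous and elementary symmetric functions, and $\omega$ is the involution exchanging them. The Frobenius character of a graded module $L=\bigoplus L^i$ is $\ch(L)=\sum q^{i/2}\ch(L^i)$.

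This surface is a Hessenberg variety, and Abreu--Nigro (\cite{AN}) found a similar splitting for every regular semisimple Hessenberg variety. Let $\m\colon[n]\to[n]$ be a Hessenberg function, meaning that $\m$ is non-decreasing and $\m(i)\geq i$. Let $G^{rs}$ be the set of matrices in $G=GL_n(\C)$ with distinct eigenvalues, let $\flag$ be the variety of full flags in $\C^n$, and put
\[
\cY_\m^{rs}:=\{(X,V_\bullet)\in G^{rs}\times\flag;\ XV_i\subset V_{\m(i)}\text{ for all }i\}.
\]
We consider the maps $\pi(X,V_\bullet)=X$ to $G^{rs}$ and $f(X,V_\bullet)=(X,V_1)$ to $G^{rs}\times\PP^{n-1}$. The fibers $\cY_\m(X)$ of $\pi$ are the Hessenberg varieties. Monodromy makes $H^*(\cY_\m(X))$ a graded $S_n$-module, which by \cite[Corollary 125]{BC} is given by the dot action of Tymoczko (\cite{Tym}).

For $(X,V_1)\in G^{rs}\times\PP^{n-1}$, let $W$ be the smallest $X$-stable subspace containing $V_1$. We denote by $\cH_k$ the locus where $W$ has codimension at least $k$, and by $\cH_k^\circ$ the locus where it has codimension exactly $k$. The orderings of the eigenvalues of $X$ on $\C^n/W$ form an $S_k$-cover of $\cH_k^\circ$, so a graded $S_k$-module $L_k$ induces a graded local system $\cL_k$ on $\cH_k^\circ$. For suitable $L_k$, the decomposition theorem for $f$ reads
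\begin{equation}\label{eq:decomp}
Rf_*(\C_{\cY_\m^{rs}})=\bigoplus_{k=0}^{n-1}IC_{\cH_k}(\cL_k),
\end{equation}
where $IC_{\cH_k}(\cL_k)$ is normalized to restrict to $\cL_k$ on $\cH_k^\circ$. That the decomposition has this form was deduced in \cite{ANpar} from the theory of parabolic character sheaves. We give a direct proof in Appendix \ref{app:decomp}.

The formula for $\ch(L_k)$ involves the symmetric functions $\rho_s$ determined by $[i]_qh_i=\sum_{s=1}^i\rho_sh_{i-s}$ for $i\geq1$ or, equivalently, by
\begin{equation}\label{eq:rho}
1+(q-1)\sum_{s\geq1}\rho_s(x)=\prod_{i}\frac{1-x_i}{1-qx_i}.
\end{equation}
For a word $w$ with distinct letters in $[n]$, let $\wt_\m(w)$ count the pairs of letters $i<j\leq\m(i)$ with $j$ to the left of $i$. Let $S_{n,\m}$ be the set of $\sigma\in S_n$ with $\sigma(i)\leq\m(i)$ for all $i$. We write $\sigma=\tau_1\cdots\tau_j$ as a product of disjoint cycles, each starting at its minimum and listed by increasing minima, and we let $\wt_\m(\sigma)$ be the weight of the word obtained by concatenating them.

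\begin{theorem}[{\cite[Theorem 1.2]{AN}}]\label{thm:main}
For every Hessenberg function $\m\colon[n]\to[n]$ and every $0\leq k<n$, the module $L_k$ in Equation \eqref{eq:decomp} satisfies
\[
\omega(\ch(L_k))=\sum_{\substack{\sigma=\tau_1\cdots\tau_j\in S_{n,\m}\\|\tau_1|\geq n-k}}(-1)^{|\tau_1|-n+k}q^{\wt_\m(\sigma)}h_{|\tau_1|-n+k}\,\omega(\rho_{|\tau_2|}\cdots\rho_{|\tau_j|}).
\]
\end{theorem}

The right-hand side is denoted $g_k(\m;x,q)$. Huh--Hwang--Kim--Kim--Oh (\cite{HHKKO}) proved that it is $e$-positive at $q=1$, refining Hikita's solution of the Stanley--Stembridge conjecture (\cite{Hikita}). They work with the combinatorial expression, and the only earlier proof of Theorem \ref{thm:main} that we know is the original one.

That proof describes the fibers of $f$, which can be singular. It cuts them by Schubert cells relative to the moving flag $V_1\subset V_1+XV_1\subset\cdots$, determines which pieces are nonempty, and shows by a computation with matrix entries that each piece fibers in affine spaces over a smaller Hessenberg variety. It then applies two substantial theorems about the chromatic quasisymmetric function. The first is the Shareshian--Wachs conjecture (\cite{SW}), proved by Brosnan--Chow (\cite{BC}) and Guay-Paquet (\cite{GP}). The second is the $\rho$-expansion of \cite{ANtree}. This suggests the following question.

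\begin{question}
Can $\ch(L_k)$ be computed without describing the fibers of $f$, and without these two theorems?
\end{question}

It can, by taking preimages of coordinate subspaces instead of points. Such a preimage is a union of Bia{\l}ynicki-Birula strata of the \emph{smooth} variety $\cY_\m(X)$, so there are no equations to solve.

To state the outcome, let $G_\m$ be the graph on $[n]$ with edges $\{i,j\}$ for $i<j\leq\m(i)$. The subgraph induced on $S=\{s_1<s_2<\cdots\}\subset[n]$ is the graph of the Hessenberg function $\m_S(r):=|S\cap[\m(s_r)]|$. Let $P_S$ be the Frobenius character of the cohomology of the Hessenberg variety of $\m_S$, with $P_\emptyset=1$. For disjoint $A,B\subset[n]$ and for $1\leq s\leq n$, set
\begin{align}
\inv(A,B)&:=|\{(j,i)\in A\times B;\ i<j\leq\m(i)\}|,\notag\\
M_s&:=\sum_{k=0}^{n-s}h_{n-s-k}\ch(L_k).\label{eq:M}
\end{align}
Note that $M_s$ has degree $n-s$. We write $\phi(x,y)$ for a symmetric function $\phi$ evaluated at the union of two alphabets $x$ and $y$.

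\begin{theorem}\label{thm:two}
For every Hessenberg function $\m\colon[n]\to[n]$ we have
\begin{align}
\sum_{A\sqcup B=[n]}q^{\inv(A,B)}P_A(x)P_B(y)&=P_{[n]}(x,y),\label{eq:all}\\
\sum_{\substack{A\sqcup B=[n]\\1\in A}}q^{\inv(A,B)}P_A(x)P_B(y)&=\sum_{s=1}^n\rho_s(x)M_s(x,y).\label{eq:rooted}
\end{align}
\end{theorem}

Equation \eqref{eq:all} is due to Guay-Paquet (\cite{GP}), who proved it with equivariant cohomology; see \cite{LPS} for other Lie types. What we add is its rooted version \eqref{eq:rooted}, together with the observation that the two equations determine all the $P_S$ and $M_s$. Theorem \ref{thm:two} is proved in Section \ref{sec:geom}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:comb}.

\begin{example}
For $\m=(2,3,3)$ we get the blowup of $\PP^2$ considered above, with $\ch(L_0)=1$, $L_1=0$ and $\ch(L_2)=qh_2$. The preimage of a coordinate line is a chain of three rational curves, and $S_2$ exchanges its two ends. The character of its cohomology is
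\[
(1+q)h_2(x)h_1(y)+qh_1(x)^2h_1(y).
\]
This is the part of bidegree $(2,1)$ of Equation \eqref{eq:rooted}. The two terms correspond to $A=\{1,2\}$ and $A=\{1,3\}$.
\end{example}

The two theorems used in the original proof now come out as consequences. Recall that $\csf_q(G_\m)=\sum_\kappa q^{\asc(\kappa)}\prod_i x_{\kappa(i)}$, where $\kappa$ runs over the proper colorings of $G_\m$ by positive integers and $\asc(\kappa)$ counts the edges $i<j$ with $\kappa(i)<\kappa(j)$.

\begin{corollary}[{\cite{BC,GP,ANtree}}]\label{cor:SW}
We have
\[
\ch(H^*(\cY_\m(X)))=\sum_{\sigma=\tau_1\cdots\tau_j\in S_{n,\m}}q^{\wt_\m(\sigma)}\rho_{|\tau_1|}\cdots\rho_{|\tau_j|}=\omega(\csf_q(G_\m)).
\]
\end{corollary}

\section{Computing the Frobenius character over a coordinate subspace}\label{sec:geom}

We use two classical results.

\smallskip
\emph{De Mari--Procesi--Shayman} (\cite{DPS}, see also \cite[Section 8.2]{BC}). The map $\pi$ is smooth and projective, and its fibers have no odd cohomology. If $\ell_1,\ldots,\ell_n$ are the eigenlines of $X$ in any order, then the tangent space of $\cY_\m(X)$ at the flag $V_i=\ell_1\oplus\cdots\oplus\ell_i$ is, as a representation of the centralizer of $X$,
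\begin{equation}\label{eq:tangent}
\bigoplus_{i<j\leq\m(i)}\Hom(\ell_i,\ell_j).
\end{equation}

\emph{Bia{\l}ynicki-Birula} (\cite{BB}). Let $\C^*$ act on a smooth quasi-projective variety $Y$ so that $\lim_{z\to0}z\cdot p$ exists for every $p\in Y$, and let $F$ be a connected component of the fixed locus. The points with limit in $F$ form a locally closed subvariety, and the limit map makes it a locally trivial $\mathbb A^d$-bundle over $F$. Here $d$ is the number of positive weights on $T_pY$, for any $p\in F$.

\smallskip
Fix $a,b\geq0$ with $a+b=n$ and write $\C^n=E'\oplus E''$, where $E'=\C^a$ and $E''=\C^b$. Let $U_a\subset G^{rs}$ be the set of block diagonal matrices $X=X'\oplus X''$, which is open in $GL_a\times GL_b$. We study the families
\[
\cY_a:=\pi^{-1}(U_a)\qquad\text{and}\qquad\cZ_a:=f^{-1}(U_a\times\PP(E'))
\]
over $U_a$. For a family $p\colon Z\to U$ we write $\cR(Z)$ for the graded sheaf $\bigoplus_iR^ip_!\C$, whose stalks are the compactly supported cohomology of the fibers. We abbreviate $\cR_S:=\cR(\cY^{rs}_{\m_S})$.

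\begin{lemma}\label{lem:BB}
The graded sheaf $\cR(\cY_a)$ has a filtration whose successive quotients are
\[
(\cR_A\boxtimes\cR_B)|_{U_a}[-2\inv(A,B)],
\]
one for each decomposition $A\sqcup B=[n]$ with $|A|=a$. The same holds for $\cR(\cZ_a)$, using only the decompositions with $1\in A$.
\end{lemma}

\begin{proof}
Let $\cY_a^A\subset\cY_a$ be the locus where $\dim(V_i\cap E')=|A\cap[i]|$ for all $i$. These loci partition $\cY_a$, and those with $1\in A$ partition $\cZ_a$. If we list them by increasing sum of the elements of $A$, then every initial union is closed, by semicontinuity.

Let $z\in\C^*$ act by the scalar $z$ on $E'$ and trivially on $E''$. This commutes with every $X\in U_a$, so $\C^*$ acts on the fibers of the smooth projective family $\cY_a\to U_a$. As $z\to0$, a subspace $V$ tends to the direct sum of $V\cap E'$ and the projection of $V$ to $E''$. Hence $\cY_a^A$ is exactly the set of points whose limit lies in $F_A:=(\cY_a^A)^{\C^*}$.

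The flags in $F_A$ have the form $V_i=V'_{|A\cap[i]|}\oplus V''_{|B\cap[i]|}$, for full flags $V'_\bullet$ in $E'$ and $V''_\bullet$ in $E''$. The condition $XV_i\subset V_{\m(i)}$ splits into $X'V'_{|A\cap[i]|}\subset V'_{|A\cap[\m(i)]|}$ and its analogue for $X''$. Since $\m$ is non-decreasing, it suffices to impose the first for $i\in A$ and the second for $i\in B$. Thus $F_A$ is the restriction of $\cY^{rs}_{\m_A}\times\cY^{rs}_{\m_B}$ to $U_a$.

Each connected component of the fiber of $F_A$ over $X$ is projective and is stable under the torus centralizing $X$. It therefore contains a flag of eigenlines $\ell_1,\ldots,\ell_n$, and $\ell_i\subset E'$ exactly when $i\in A$. The summand $\Hom(\ell_i,\ell_j)$ of \eqref{eq:tangent} has positive weight if and only if $j\in A$ and $i\in B$, and the directions along $U_a$ have weight zero. So $\cY_a^A\to F_A$ is a bundle of affine spaces of dimension $\inv(A,B)$, which gives
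\[
\cR(\cY_a^A)=(\cR_A\boxtimes\cR_B)|_{U_a}[-2\inv(A,B)].
\]
These sheaves vanish in odd degrees. Hence, as we add the loci one at a time, the long exact sequences of the $R^i\pi_!$ break into short exact sequences.
\end{proof}

The second computation uses Equation \eqref{eq:decomp}. Following the eigenvalues of $X'$ and $X''$ along loops gives a surjection $\pi_1(U_a)\to S_a\times S_b$. A graded local system $\cR$ induced by an $S_a\times S_b$-module therefore determines that module, and we write $\ch(\cR)$ for its Frobenius character, using the alphabet $x$ for $S_a$ and $y$ for $S_b$. Recall from \cite[Section I.7]{Mac} that induction from Young subgroups corresponds to multiplication and that, for an $S_k$-module $L$, the characters of its restrictions to the subgroups $S_r\times S_{k-r}$, $0\le r\le k$, add up to $\ch(L)(x,y)$.

\begin{lemma}\label{lem:IC}
Each $\cR(\cZ_a)$ is induced by a graded $S_a\times S_b$-module, and
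\[
\sum_{a=0}^n\ch(\cR(\cZ_a))=\sum_{s=1}^n\rho_s(x)M_s(x,y).
\]
\end{lemma}

\begin{proof}
As in \cite{AN}, we pass to the normalization of $\cH_k$. Let $\widetilde\cH_k$ be the variety of triples $(X,V_1,W)$, where $X\in G^{rs}$ and $W\supset V_1$ is an $X$-stable subspace of codimension $k$. It is smooth, being a projective bundle over a finite unramified cover of $G^{rs}$. Through the eigenvalues of $X$ on $\C^n/W$, the module $L_k$ induces a local system $\widetilde\cL_k$ on all of $\widetilde\cH_k$. The map $\nu\colon\widetilde\cH_k\to\cH_k$ is finite and identifies a dense open subset with $\cH_k^\circ$, so $IC_{\cH_k}(\cL_k)=\nu_*\widetilde\cL_k$.

Restrict Equation \eqref{eq:decomp} to $U_a\times\PP(E')$ and push it forward to $U_a$. By proper base change, $\cR(\cZ_a)$ is the local system with stalk
\[
\bigoplus_{k}\ \bigoplus_{\substack{W=XW\\ \dim W=n-k}}H^*(\PP(W\cap E'))\otimes L_k .
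\]
Each $W$ is spanned by $i$ eigenlines of $X'$ and $j$ eigenlines of $X''$, where $i+j+k=n$, and it contributes only if $i\geq1$. A projective bundle has trivial monodromy, so $\pi_1(U_a)$ acts through $S_a\times S_b$. This group permutes transitively the subspaces $W$ with given $(i,j)$. The stabilizer $(S_i\times S_{a-i})\times(S_j\times S_{b-j})$ of $W$ acts trivially on $H^*(\PP^{i-1})$, and it acts on $L_k$ through $S_{a-i}\times S_{b-j}\subset S_k$. Summing the characters of these induced modules over all $a$, we get
\[
\sum_{a=0}^n\ch(\cR(\cZ_a))=\sum_{\substack{i+j+k=n\\ i\geq1}}[i]_qh_i(x)\,h_j(y)\,\ch(L_k)(x,y).
\]
Now substitute $[i]_qh_i(x)=\sum_s\rho_s(x)h_{i-s}(x)$ and use $\sum_{i+j=n-k}h_{i-s}(x)h_j(y)=h_{n-s-k}(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Since $\cZ_n=\cY_\m^{rs}$, Lemma \ref{lem:IC} shows that $\cR_{[n]}$ is induced by an $S_n$-module, whose character is $P_{[n]}$ by definition. The same applies to every $\cR_S$. As $\cR(\cY_a)=\cR_{[n]}|_{U_a}$, we have $\sum_a\ch(\cR(\cY_a))=P_{[n]}(x,y)$. Take characters in Lemma \ref{lem:BB} and sum over $a$. For $\cY_a$ this gives Equation \eqref{eq:all}, and for $\cZ_a$ it gives Equation \eqref{eq:rooted}, by Lemma \ref{lem:IC}.
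\end{proof}

\section{Combinatorics of the first cycle}\label{sec:comb}

We now solve the equations of Theorem \ref{thm:two}. For a nonempty $C\subset[n]$, call an ordering $w_1w_2\cdots$ of $C$ \emph{admissible} if $w_1=\min C$ and $w_{r+1}\leq\m(w_r)$ for all $r<|C|$. A permutation lies in $S_{n,\m}$ exactly when all its cycles are admissible, because the inequality that closes a cycle holds automatically. Set
\[
c_C:=\sum_{w\text{ admissible ordering of }C}q^{\wt_\m(w)}.
\]
Note that $c_C$, $P_C$ and $\inv$ depend only on the ordered subgraph of $G_\m$ induced on the sets involved. The product in the next proof is well known (compare \cite{SW} and \cite{ANtree}).

\begin{lemma}\label{lem:c}
If $n\geq2$, then $c_{[n]}=[\m(1)-1]_q\,c_{\{2,\ldots,n\}}$.
\end{lemma}

\begin{proof}
Let $d_C(j)$ be the number of $i\in C$ with $i<j\leq\m(i)$. Suppose that $|C|\geq2$ and $j=\max C$. Deleting $j$ from an admissible ordering leaves it admissible. Conversely, $j$ can be inserted precisely after one of the $d_C(j)$ letters $i$ with $j\leq\m(i)$. From right to left, these choices raise the weight by $0,1,\ldots,d_C(j)-1$. Hence
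\[
c_C=\prod_{j\in C,\ j\neq\min C}[d_C(j)]_q .
\]
If $\m(1)=1$, then $d_{[n]}(2)=0$ and both sides of the claim vanish. Otherwise, the factors with $j>\m(1)$ are the same for $[n]$ and for $\{2,\ldots,n\}$, while the remaining factors multiply to $[\m(1)-1]_q!$ and $[\m(1)-2]_q!$, respectively.
\end{proof}

Setting $y=0$ in Equation \eqref{eq:rooted} gives
\begin{equation}\label{eq:P}
P_{[n]}=\sum_{s=1}^n\rho_sM_s .
\end{equation}

\begin{proposition}\label{prop:M}
For $1\leq s\leq n$ we have
\[
M_s=\sum_{\substack{1\in C\subset[n]\\|C|=s}}q^{\inv(C,[n]\setminus C)}\,c_C\,P_{[n]\setminus C}.
\]
\end{proposition}

\begin{proof}
Call the right-hand side $N_s$. We use induction on $n$. For $n=1$ we have $P_{[1]}=h_1=\rho_1$, so $M_1=1=N_1$. Let $n\geq2$. The induction hypothesis and Equation \eqref{eq:P}, both applied to $\m_A$, give
\begin{equation}\label{eq:rec}
P_A=\sum_{\min A\in C\subset A}q^{\inv(C,A\setminus C)}\,c_C\,\rho_{|C|}\,P_{A\setminus C}
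\end{equation}
for every nonempty proper subset $A$ of $[n]$. For $A=[n]$, let $\delta$ be the left-hand side minus the right-hand side. It is homogeneous of degree $n$.

\smallskip
\emph{The case $s<n$.} Substitute \eqref{eq:rec} into the left-hand side of \eqref{eq:rooted} and write $A=C\sqcup D$. Since $\inv(C,D)+\inv(C\cup D,B)=\inv(C,D\cup B)+\inv(D,B)$, we get
\begin{align*}
\sum_s\rho_s(x)M_s(x,y)
&=\delta(x)+\sum_{C\ni1}q^{\inv(C,[n]\setminus C)}c_C\,\rho_{|C|}(x)\sum_{D\sqcup B=[n]\setminus C}q^{\inv(D,B)}P_D(x)P_B(y)\\
&=\delta(x)+\sum_s\rho_s(x)N_s(x,y),
\end{align*}
because the inner sum is $P_{[n]\setminus C}(x,y)$ by \eqref{eq:all}. Suppose that $M_s\neq N_s$ for some $s<n$, and take the least such $s$. The terms of degree $s$ in $x$ then give $\rho_s(x)(M_s-N_s)(y)=0$, a contradiction.

\smallskip
\emph{The case $s=n$.} Put $S=\{2,\ldots,n\}$. Subtracting \eqref{eq:rooted} from \eqref{eq:all} and using \eqref{eq:P}, we obtain
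\[
\sum_{s=1}^n\big(\rho_s(x,y)-\rho_s(x)\big)M_s(x,y)=\sum_{\substack{A\sqcup B=[n]\\1\in B}}q^{\inv(A,B)}P_A(x)P_B(y).
\]
Let $y$ be a single variable and take the coefficient of its first power. On the right, only $B=\{1\}$ contributes. By \eqref{eq:rho}, this coefficient in $\rho_s(x,y)$ is $1$ if $s=1$, and is $(q-1)\rho_{s-1}(x)$ if $s\geq2$. Therefore
\[
M_1+(q-1)\sum_{s=2}^n\rho_{s-1}M_s=q^{\m(1)-1}P_S .
\]
We already know that $M_1=N_1=P_S$, so
\begin{equation}\label{eq:shift}
\sum_{s=2}^n\rho_{s-1}M_s=[\m(1)-1]_q\,P_S .
\end{equation}
In the basis $h_\lambda$, the coefficient of $h_{n-1}$ in $\rho_{n-1}$ is $[n-1]_q$, and it is zero in any product of two homogeneous functions of positive degree. Taking this coefficient in \eqref{eq:shift}, with $P_S$ expanded by \eqref{eq:rec}, we find $M_n=[\m(1)-1]_q\,c_S$. By Lemma \ref{lem:c}, this is $c_{[n]}=N_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
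By Proposition \ref{prop:M}, Equation \eqref{eq:rec} holds for every nonempty $A\subset[n]$. If the cycles of $\sigma=\tau_1\cdots\tau_j$ have underlying sets $C_1,\ldots,C_j$, then
\[
\wt_\m(\sigma)=\sum_{r=1}^j\big(\wt_\m(\tau_r)+\inv(C_r,C_{r+1}\cup\cdots\cup C_j)\big).
\]
So applying \eqref{eq:rec} repeatedly in Proposition \ref{prop:M} builds the permutations in $S_{n,\m}$ one cycle at a time, and gives
\begin{equation}\label{eq:Mperm}
M_s=\sum_{\substack{\sigma=\tau_1\cdots\tau_j\in S_{n,\m}\\|\tau_1|=s}}q^{\wt_\m(\sigma)}\rho_{|\tau_2|}\cdots\rho_{|\tau_j|}.
\end{equation}
The series $\sum h_i$ and $\sum(-1)^ie_i$ are inverse to each other, so Equation \eqref{eq:M} is equivalent to
\[
\ch(L_k)=\sum_{s=n-k}^n(-1)^{s-n+k}e_{s-n+k}M_s .
\]
Substituting \eqref{eq:Mperm} and applying $\omega$ proves the theorem.
\end{proof}

The corollary plays no role in the argument above. To prove it we follow the idea of Guay-Paquet (\cite{GP}) of using Equation \eqref{eq:all} to reduce to one variable.

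\begin{proof}[Proof of Corollary \ref{cor:SW}]
The first equality follows from \eqref{eq:P} and \eqref{eq:Mperm}. For the second, apply $\omega$ to \eqref{eq:all} and iterate, listing the variables in the order $x_N,\ldots,x_1$:
\[
(\omega P_{[n]})(x_N,\ldots,x_1)=\sum_{\kappa\colon[n]\to[N]}q^{\asc(\kappa)}\prod_{r=1}^N(\omega P_{\kappa^{-1}(r)})(x_r).
\]
It remains to see, for every $\m$ and a single variable $t$, that $(\omega P_{[n]})(t)$ is $t^n$ if $G_\m$ has no edges and is zero otherwise. From \eqref{eq:rho} we get $(\omega\rho_s)(t)=(-1)^{s-1}t^s$. For $n\geq 2$ and $S=\{2,\ldots,n\}$, Equations \eqref{eq:P} and \eqref{eq:shift}, together with $M_1=P_S$, then give
\[
(\omega P_{[n]})(t)=t\,(1-[\m(1)-1]_q)\,(\omega P_S)(t).
\]
Hence $(\omega P_{[n]})(t)=t^n\prod_i(1-[\m(i)-i]_q)$. If there are no edges, the product is $1$. Otherwise the largest $i$ with $\m(i)>i$ has $\m(i)=i+1$, and the product vanishes.
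\end{proof}

\section{Further directions}

The proof of Lemma \ref{lem:BB} applies unchanged to the locus $\dim(V_r\cap E')\geq d$, which is the union of the $\cY_a^A$ with $|A\cap[r]|\geq d$. The decomposition theorem for the corresponding maps to Grassmannians is studied in \cite{ANpar}.

\begin{question}
How much of the decomposition for the map $(X,V_\bullet)\mapsto(X,V_r)$ is determined by the cohomology of these loci?
\end{question}

By Corollary \ref{cor:SW}, the $\omega$-dual of the left-hand side of \eqref{eq:rooted} enumerates the proper colorings in which the vertex $1$ takes its color from the alphabet $x$. At $q=1$, colorings with a condition on the color of a root were studied by Loehr--Warrington (\cite{LW}).

\begin{question}
Does this description lead to the combinatorial Schur expansion of $g_k(\m;x,q)$ asked for in \cite[Question 4.4]{AN}? A partial answer to that question is given in \cite{HHKKO}.
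\end{question}

\appendix

\section{The form of the decomposition}\label{app:decomp}

The statement of Theorem \ref{thm:main} presupposes Equation \eqref{eq:decomp}, which is proved in greater generality in \cite{ANpar}; see also \cite[Theorem 8.4]{Hook} for a treatment over the diagonal matrices. We include a proof to show that character sheaves are not needed. From the body of the paper it uses only Lemma \ref{lem:BB}, which does not depend on \eqref{eq:decomp}.

We use the decomposition theorem (\cite{BBD}) in the following form: the direct image of the constant sheaf under a projective map from a smooth variety is a direct sum of shifted simple perverse sheaves. Below we ignore shifts.

\begin{proposition}
Every simple summand of $\cK:=Rf_*(\C_{\cY_\m^{rs}})$ has the form $IC_{\cH_k}(\cL)$, where $0\leq k<n$ and $\cL$ is induced by an $S_k$-module.
\end{proposition}

\begin{proof}
Let $T\subset G$ be the diagonal torus and $T^{rs}=T\cap G^{rs}$. For a nonempty $I\subset[n]$, let $\PP_I\subset\PP^{n-1}$ be the corresponding coordinate subspace and $O_I$ its open $T$-orbit.

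\smallskip
\emph{Step 1: the restriction $\cK_T$ of $\cK$ to $T^{rs}\times\PP^{n-1}$ is a sum of constant sheaves on subvarieties $T^{rs}\times\PP_I$.}
The decomposition theorem applies to $\cK_T$ because $\pi^{-1}(T^{rs})$ is smooth. Consider a simple summand. It is $T$-equivariant, since $T$ is connected. Its support is irreducible, so for some $I$ it lies in $T^{rs}\times\PP_I$ and meets $T^{rs}\times O_I$. A subtorus of $T$ acts simply transitively on $O_I$, so on $T^{rs}\times O_I$ the summand equals $Q\boxtimes\C_{O_I}$, with $Q$ simple on $T^{rs}$. The summand is then $Q\boxtimes\C_{\PP_I}$, because this sheaf is also simple and has the same restriction.

Pushing forward to $T^{rs}$, we see that $Q$ is a summand of $R\pi_*\C|_{T^{rs}}$. By Lemma \ref{lem:BB} with $a=1$ and induction on $n$, the cohomology sheaves of this complex are iterated extensions of constant sheaves. Being simple, $Q$ is constant.

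\smallskip
\emph{Step 2: every simple summand $\cF$ of $\cK$ is $IC_{\cH_k}(\cL)$, with $\cL$ induced by an $S_{n-k}\times S_k$-module.}
Consider the smooth surjection
\[
\beta\colon G\times T^{rs}\times\PP^{n-1}\to G^{rs}\times\PP^{n-1},\qquad(\gamma,X,V_1)\mapsto(\gamma X\gamma^{-1},\gamma V_1).
\]
By base change, $\beta^*\cK=\C_G\boxtimes\cK_T$. By Step 1, the summand $\beta^*\cF$ is a sum of constant sheaves on subvarieties $G\times T^{rs}\times\PP_I$. The image of such a subvariety is $\cH_{n-|I|}$, so the support of $\cF$ is some $\cH_k$. The restriction $G\times T^{rs}\times O_{[n-k]}\to\cH_k^\circ$ of $\beta$ is a principal bundle with group $T\rtimes(S_{n-k}\times S_k)$, and $\cF$ becomes constant on its total space. Hence $\cL:=\cF|_{\cH_k^\circ}$ is a local system whose monodromy factors through the component group $S_{n-k}\times S_k$. The two factors permute the eigenvalues of $X$ on $W$ and on $\C^n/W$, where $W$ is the smallest $X$-stable subspace containing $V_1$.

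\smallskip
\emph{Step 3: the factor $S_{n-k}$ acts trivially.}
We borrow the idea of pole assignment from linear control theory (see \cite{Wonham}). Put $r=n-k$, let $v_1,\ldots,v_r$ be the standard basis of $\C^r$, and let $V_1=\C v_1$. Fix $X''\in GL_k$ with distinct eigenvalues. Let $\Omega$ be the set of matrices $X'\oplus X''\in G^{rs}$ such that
\[
X'v_i=v_{i+1}+u_iv_1\quad(i<r),\qquad X'v_r=u_rv_1,
\]
for some $u_1,\ldots,u_r\in\C$. Then $\Omega\times\{V_1\}\subset\cH_k^\circ$, with $W=\C^r$.

Two matrices in $\Omega$ differ by a map with image in $V_1$, so they impose the same Hessenberg conditions on flags that begin with $V_1$. Thus $f$ is a product over $\Omega\times\{V_1\}$, and $\cL$ is constant there. On the other hand, $X'$ has characteristic polynomial $t^r-u_1t^{r-1}-\cdots-u_r$, so loops in $\Omega$ realize every permutation of the eigenvalues of $X'$ while fixing those of $X''$. Therefore $S_{n-k}$ acts trivially.
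\end{proof}

\end{document}
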